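\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SP}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{Observability for singular potentials on two-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In this note we study how singular a potential can be if the Schr\"odinger equation on a flat torus $\T^2=\R^2/\Gamma$ is to remain observable from small sets. For a real potential $V$, we say that $H=-\Delta+V$ is \emph{observable} from $J\times\omega\subset\R\times\T^2$ if
\begin{equation}\label{obs}
\|u_0\|_{L^2}^2\le C\int_J\int_\omega|e^{-itH}u_0|^2\,dx\,dt,\qquad u_0\in L^2(\T^2).
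\end{equation}
Throughout, $J$ and $\omega$ are measurable sets of positive measure and $J$ is bounded. For $J=(0,T)$, \eqref{obs} is equivalent to exact controllability from $\omega$ in time $T$.

For open sets and $V=0$ the estimate is due to Haraux \cite{Ha} and Jaffard \cite{Ja}. Smooth potentials were treated by Burq--Zworski \cite{BZ2}, Riemann integrable ones by Anantharaman--Maci\`a \cite{AM}, and $V\in L^2$ by Bourgain--Burq--Zworski \cite{BBZ}. Measurable $\omega$ were allowed for $V=0$ in \cite{BZ3}. Burq--Zhu \cite{BuZh} proved \eqref{obs} for measurable $J$ and $\omega$ when $V\in L^p$, $p>2$, and left the case $p=2$ open. We know of no earlier result for all of $L^p$ with some $p<2$, even for open sets, and of no earlier counterexample.

We prove the following.
\begin{itemize}
\item On every flat torus, \eqref{obs} holds for all $J$, $\omega$ and all $V\in L^p$ with $p>6/5$ (Theorem \ref{t:obs}).
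\item On the square torus, \eqref{obs} fails for generic $V\in L\log^AL$, for each $A\ge1$, whenever $\overline\omega$ misses a closed geodesic (Theorem \ref{t:no}).
\item On the square torus, observability for all $V\in L^p$ and all $p>1$ is equivalent to Bourgain's conjecture that, uniformly in the eigenvalue,
\begin{equation}\label{CZ}
-\Delta\phi=M\phi\ \Longrightarrow\ \|\phi\|_{L^q}\le C_q\|\phi\|_{L^2}
\end{equation}
for every $q<\infty$ (Theorem \ref{t:eq}).
\end{itemize}
For $q=4$, \eqref{CZ} is the inequality of Cooke and Zygmund \cite{Zy}, and Xie--Zhang \cite{XZ} proved it for $q<6$. The recent preprint \cite{VH} derives it for all $q$ from Vojta's height inequality. None of our proofs uses \cite{VH}. Granting its conclusion, the answer on the square torus is complete: observability holds in every $L^p$, $p>1$, and in no $L\log^AL$.

To treat $V\in L^p$ as a perturbation of $-\Delta$ one needs $L^{2p'}$ bounds on free waves. This is why Zygmund's inequality leads to $V\in L^2$, and why bounds up to $L^6$ would stop at $p=3/2$. We use only $L^{p'}$ bounds. As in \cite{BZ1}, \cite{BZ2}, \cite{AM}, the high frequency problem is reduced to one-dimensional problems across closed geodesics. To identify those problems it suffices to pair $V$ with \emph{one} wave and a bounded exponential. The main work is to prove the $L^{p'}$ bound for quasimodes of $H$ itself without knowing that $V$ acts boundedly on them (Theorem \ref{t:q}). The counterexample shows that an $L^{p'}$ bound is also necessary.

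\section{Preliminaries}\label{pr}

This section collects what we need about lattice points in thin annuli, control in dimension one, and unique continuation.

The torus and the circle $\SP^1=\R/2\pi\Z$ carry their invariant probability measures, and $\|\cdot\|_r$ is the $L^r$ norm. Frequencies belong to $\Lambda=\{k:k\cdot\Gamma\subset2\pi\Z\}$, and $\cP$ is the set of primitive vectors of $\Lambda$. For $\nu\in\cP$ the map $x\mapsto\nu\cdot x\in\SP^1$ preserves the measure, and its fibres are closed geodesics. We write $F_\nu$ for the average of a function $F$ over these fibres. Thus $\|F_\nu\|_r\le\|F\|_r$ and
\[
\int_{\T^2}F(x)g(\nu\cdot x)\,dx=\int_{\SP^1}F_\nu\,g\,ds .
\]

Trudinger's inequality gives $\int|V||u|^2\le C\|V\|_{L\log L}\|u\|_{H^1}^2$, and bounded functions are dense in $L\log L$. So for real $V\in L\log L$, and in particular for $V\in L^p$ with $p>1$, the form sum $H=H_V$ is self-adjoint and bounded below. It has form domain $H^1$ and compact resolvent, and it depends continuously on $V$ in the norm resolvent sense.

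For large $E=\lambda^2$ we put
\[
A_E=\{k\in\Lambda:\ ||k|^2-E|\le\lambda^{1/2}\},
\]
and we denote by $\Pi_E$ the Fourier projection onto $A_E$. The classical lattice point estimate $\#\{k:|k|^2\le E\}=cE+O(E^{1/3})$, see \cite{Hu}, gives
\begin{equation}\label{count}
\#A_E\le C\lambda^{2/3}.
\end{equation}

We quote the following decoupling inequality. For $q=4$ it is the classical estimate of Fefferman \cite{Fe} and C\'ordoba \cite{Co}. For $4<q<6$ it is the case of the circle in the preprint \cite{LD}, which removes the factor $\delta^{-\varepsilon}$ from \cite{BD}. The case $q=4$ is all that we need for $V\in L^{4/3}$.

\begin{prop}\label{p:dec}
Let $4\le q<6$ and $0<\delta<1/2$. Cut the annulus $\{\xi\in\R^2:||\xi|-1|\le\delta\}$ into equal sectors $\theta$, with angle between $\delta^{1/2}$ and $2\delta^{1/2}$. If $f_\theta$ are Schwartz functions with $\operatorname{supp}\widehat f_\theta\subset\theta$, then
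\[
\Big\|\sum_\theta f_\theta\Big\|_{L^q(\R^2)}^2\le C_q\sum_\theta\|f_\theta\|_{L^q(\R^2)}^2 ,
\]
with $C_q$ independent of $\delta$.
\end{prop}

We take $\delta=\lambda^{-3/2}$, dilate by $\lambda$, and choose the cuts to avoid $A_E$. Let $u_\theta$ be the part of $\Pi_Eu$ with frequencies in the dilated sector $\theta$. Multiplying by $\varphi(\varepsilon x)$, with $\widehat\varphi\in C_c^\infty$, and letting $\varepsilon\to0$, we obtain on the torus
\begin{equation}\label{dec}
\|\Pi_Eu\|_q^2\le C\sum_\theta\|u_\theta\|_q^2 .
\end{equation}
Each sector lies in a rectangle of size $C\lambda^{1/4}\times C\lambda^{-1/2}$, whose area tends to zero. Hence, for large $E$,
\begin{equation}\label{col}
\text{the points of $A_E\cap\theta$ are collinear, and $\#(A_E\cap\theta)\le C\lambda^{1/4}$.}
\end{equation}
This observation goes back to Jarn\'\i k. For the use of such decompositions of thin annuli see \cite{BBZ}, \cite{DG}.

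For $\nu\in\cP$ we call $k+\Z\nu$, $k\in\Lambda$, a \emph{$\nu$-line}. We use the coordinates
\[
s=k\cdot\nu/|\nu|,\qquad d=k\cdot\nu^\perp/|\nu|,
\]
where $\nu^\perp$ is $\nu$ rotated by $\pi/2$. The $\nu$-lines are labelled by $d$, which runs through a progression of step $c_\Lambda/|\nu|$, with $c_\Lambda$ the covolume of $\Lambda$.

\begin{prop}\label{p:lines}
The following hold for large $E$, uniformly in $\nu\in\cP$.
\begin{enumerate}
\item At most $C$ of the $\nu$-lines contain two distinct points of $A_E$ at distance at most $\lambda^{1/3}$ from each other.
\item The points of a $\nu$-line can be given ranks $r(k)\in\{0,1,2,\dots\}$, each rank occurring at most four times, so that $||k|^2-E|\ge r(k)^2|\nu|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Two points as in (1) satisfy $|\nu|\le|s-s'|\le\lambda^{1/3}$ and $|s^2-s'^2|\le2\lambda^{1/2}$. So $|s|\le\lambda^{1/3}+\lambda^{1/2}/|\nu|$, and
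\[
||d|-\lambda|\le\frac{|d^2-E|}{\lambda}\le\frac{\lambda^{1/2}+s^2}{\lambda}\le C(\lambda^{-1/3}+|\nu|^{-2})\le\frac C{|\nu|}.
\]
This leaves boundedly many values of $d$.

For (2) put $s_0=\max(E-d^2,0)^{1/2}$. Then $||k|^2-E|\ge(|s|-s_0)^2$, and we take for $r(k)$ the integer part of $||s|-s_0|/|\nu|$.
\end{proof}

The next statement reduces observability to spectral windows of fixed length. It is a form of the compactness--uniqueness argument of \cite{BLR}. The use of holomorphy in time to handle measurable $J$ follows \cite{BuZh}.

\begin{prop}\label{p:abs}
Let $P_\gamma$, $\gamma\in[0,1]$, be self-adjoint operators with compact resolvents, uniformly bounded below and norm resolvent continuous in $\gamma$. Let $0\le a\le1$ be a bounded operator and $G_\gamma=\int_Je^{itP_\gamma}ae^{-itP_\gamma}dt$. Suppose that
\begin{enumerate}
\item no eigenvector of any $P_\gamma$ lies in the kernel of $a$;
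\item there is $c>0$ such that for every $D>0$ there is $E_D$ with
\[
\langle G_\gamma u,u\rangle\ge c\|u\|^2\quad\text{whenever}\quad u={\bf1}_{[E-D,E+D]}(P_\gamma)u,\quad E\ge E_D,\quad\gamma\in[0,1].
\]
\end{enumerate}
Then $G_\gamma\ge c'$ for some $c'>0$ independent of $\gamma$.
\end{prop}

\begin{proof}
Take a real $\chi\in C_c^\infty((-1,1))$ with $\int\chi^2=1$. Put $X_E=D^{-1/2}\chi((P_\gamma-E)/D)$ and $\varphi=|\widehat\chi|^2/2\pi$, so that $\int X_E^2\,dE=1$ and $\int\varphi=1$. Comparing matrix elements in an eigenbasis, we find
\[
\int X_EG_\gamma X_E\,dE=\int\varphi(t)\,e^{itP_\gamma/D}G_\gamma e^{-itP_\gamma/D}dt .
\]
The right side differs from $G_\gamma$ in norm by at most $\int\varphi(t)\,|J\triangle(J+t/D)|\,dt$. Fix $D$ so large that this is less than $c/2$. By (2), the left side is at least $c\,{\bf1}_{[E_D+D,\infty)}(P_\gamma)$. Hence
\[
G_\gamma\ge c/2-c\,\psi(P_\gamma)
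\]
for some $\psi\in C_c(\R)$ independent of $\gamma$.

If the conclusion fails, there are $\gamma_n\to\gamma$ and unit vectors $u_n\rightharpoonup u$ with $G_{\gamma_n}u_n\to0$. The operators $\psi(P_{\gamma_n})$ converge in norm to the compact operator $\psi(P_\gamma)$. So $\langle\psi(P_\gamma)u,u\rangle\ge1/2$, and $u\ne0$. Also $G_{\gamma_n}\to G_\gamma$ strongly, so $G_\gamma u=0$. That is, $ae^{-itP_\gamma}u=0$ for almost every $t\in J$.

Choose $K$ with $P_\gamma+K\ge0$. The function $ae^{-it(P_\gamma+K)}u$ is bounded and holomorphic in the lower half-plane, and continuous up to $\R$. It vanishes on a subset of $\R$ of positive measure, hence identically. Taking time averages against $e^{it\mu}$, $\mu\in\R$, shows that $a$ annihilates every spectral component of $u$. This contradicts (1).
\end{proof}

We apply this first in dimension one, where similar estimates for more regular potentials can be found in \cite{BBZ}, \cite{BuZh}.

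\begin{prop}\label{p:1d}
Let $b>0$, let $U\in L^1(\SP^1)$ be real, and let $P_\gamma=b(-i\partial_s+\gamma)^2+U$. If $0\le a\le1$ is a measurable function with $\int a>0$, then
\[
\|f\|_2^2\le C\int_J\int_{\SP^1}a\,|e^{-itP_\gamma}f|^2\,ds\,dt,\qquad f\in L^2(\SP^1),\quad\gamma\in[0,1].
\]
\end{prop}

\begin{proof}
We check the two hypotheses of Proposition \ref{p:abs}. An eigenfunction is $C^1$. If it vanishes on a set of positive measure, then it vanishes with its derivative at some point, and so it is zero.

Now let $\|f\|_2=1$ and $\|(P_\gamma-E)f\|_2\le D$. Let $j_\pm$ be integers nearest to $\pm(E/b)^{1/2}-\gamma$, and let $f^\flat$ be the sum of these two Fourier modes of $f$. We have
\[
|\widehat f(j)|\le\frac{D+\|U\|_1\|f\|_\infty}{|b(j+\gamma)^2-E|},\qquad
\sum_{j\ne j_\pm}\frac1{|b(j+\gamma)^2-E|}\le C\frac{\log E}{E^{1/2}} .
\]
Since $\|f\|_\infty\le\sqrt2+\|f-f^\flat\|_\infty$, it follows that $\|f-f^\flat\|_\infty\to0$ as $E\to\infty$, uniformly in $f$ and $\gamma$. Moreover
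\[
\int a|f^\flat|^2\ge\big(\widehat a(0)-|\widehat a(j_+-j_-)|\big)\|f^\flat\|_2^2,
\]
and $\widehat a(j_+-j_-)\to0$. Applying this to $e^{-itP_\gamma}f$ at each time gives the second hypothesis, with $c=|J|\widehat a(0)/2$.
\end{proof}

Finally we recall a standard unique continuation result.

\begin{prop}\label{p:uc}
If $V\in L^p(\T^2)$, $p>1$, then no eigenfunction of $H$ vanishes on a set of positive measure.
\end{prop}

\begin{proof}
Let $Hu=Eu$ with $u$ real. Since $\Delta u\in L^r$ for some $r>1$, $u$ is continuous. On a small disc $B$, with Dirichlet Laplacian $\Delta_B$, the operator $\Delta_B^{-1}(V-E)$ has norm at most $1/3$ on $L^\infty(B)$. A Neumann series gives a solution $w\in H^1(B)$ of $(-\Delta+V-E)w=0$ with $1/2\le w\le3/2$. Then $\operatorname{div}(w^2\nabla(u/w))=0$. So $u/w$ is a harmonic function composed with a quasiconformal homeomorphism, and such homeomorphisms and their inverses preserve null sets \cite{AIM}. Thus, in $B$, either $u\equiv0$ or the zero set of $u$ is null. We conclude by connectedness.
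\end{proof}

\section{Singular potentials}\label{sp}

The following theorem gives Zygmund's inequality for quasimodes of $H$ when $V$ is merely in the dual Lebesgue space.

\begin{thm}\label{t:q}
Let $6/5<p\le4/3$, $q=p'\in[4,6)$, and let $V\in L^p(\T^2)$ be real. There are $C,\sigma,E_0>0$ such that for all $u$ in the domain of $H$, with $\cN=\|u\|_2+\|(H-E)u\|_2$,
\begin{align}
\|u\|_q&\le C\cN,&&E\in\R,\label{q1}\\
\|u-\Pi_Eu\|_q&\le CE^{-\sigma}\cN,&&E\ge E_0.\label{q2}
\end{align}
\end{thm}

\begin{proof}
For $E\le E_0$ we have $\|u\|_{H^1}\le C\cN$, so we may assume that $E$ is large. Put
\[
F=(-\Delta-E)u=(H-E)u-Vu .
\]
We first claim that
\begin{equation}\label{near}
\|\Pi_Eu\|_q\le C(\|u\|_2+\|F\|_1).
\end{equation}
If $A_E\cap\theta$ has at most one point, then $\|u_\theta\|_\infty=\|u_\theta\|_2$. Otherwise, by \eqref{col}, it lies on one of the lines in Proposition \ref{p:lines}(1). We apply the Cauchy--Schwarz inequality to the points of rank zero, and $|\widehat u(k)|\le\|F\|_1/||k|^2-E|$ to the others:
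\[
\|u_\theta\|_\infty\le2\|u_\theta\|_2+\|F\|_1\sum_{k\in A_E\cap\theta,\ r(k)\ge1}\frac1{r(k)^2|\nu|^2}.
\]
For the sectors belonging to one $\nu$-line, the last sums add up to at most $C|\nu|^{-2}$. For each $\nu$ at most $C$ lines occur. Therefore
\[
\sum_\theta\|u_\theta\|_\infty^2\le8\|u\|_2^2+C\|F\|_1^2\sum_{\nu\in\cP}|\nu|^{-4},
\]
and \eqref{near} follows from \eqref{dec}.

Outside $A_E$ we sum over spectral windows, as in \cite{BSSY}, \cite{BHSS}. Put
\[
Q=2q,\qquad\alpha=\frac18-\frac1{4q}<\frac1{12},\qquad\beta=\frac\alpha2+\frac16 .
\]
By \eqref{col}, $\|u_\theta\|_q\le C\lambda^\alpha\|u_\theta\|_2$. Using \eqref{dec}, \eqref{count}, and $\|v\|_Q^2\le\|v\|_q\|v\|_\infty$, we get
\begin{equation}\label{proj}
\|\Pi_E\|_{L^2\to L^q}\le C\lambda^\alpha,\qquad\|\Pi_E\|_{L^2\to L^Q}\le C\lambda^\beta .
\end{equation}
Let $R$ be the Fourier multiplier equal to $(|k|^2-E)^{-1}$ outside $A_E$ and to zero on $A_E$. We claim that
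\begin{equation}\label{res}
\|R\|_{L^{Q'}\to L^Q}\le C\lambda^{2\beta-1/2}\log\lambda,\qquad
\|R\|_{L^{Q'}\to L^q}\le C\lambda^{\alpha+\beta-1/2}\log\lambda .
\end{equation}
Cut $[E/2,2E]\setminus[E-\lambda^{1/2},E+\lambda^{1/2}]$ into intervals $I_j$, $1\le|j|\le E$, of length at most $\lambda^{1/2}$ and at distance at least $|j|\lambda^{1/2}$ from $E$. If $E_j$ is the midpoint of $I_j$, the part of $R$ with $|k|^2\in I_j$ has the form $\Pi_{E_j}B_j\Pi_{E_j}$, with $\|B_j\|_{L^2\to L^2}\le|j|^{-1}\lambda^{-1/2}$. By \eqref{proj} and its dual, the sum of these parts satisfies \eqref{res}.

The rest of the multiplier is $O((\lambda^2+|k|^2)^{-1})$, so its $\ell^r$ norm is $O(\lambda^{2/r-2})$ for $r>1$. By the Hausdorff--Young inequality, its norm from $L^{Q'}$ to $L^Q$ is $O(\lambda^{-2/q})$, and its norm from $L^{Q'}$ to $L^q$ is $O(\lambda^{-3/q})$. As $q<6$, both are smaller than required, and \eqref{res} is proved.

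Now $u\in H^1\subset L^Q$ and $1/Q'=1/p+1/Q$, so $\|F\|_{Q'}\le\cN+\|V\|_p\|u\|_Q$. From $u=\Pi_Eu+RF$ and $2\beta-1/2=\alpha-1/6<0$ we obtain
\[
\|u\|_Q\le C\lambda^\beta\cN+C\lambda^{\alpha-1/6}\log\lambda\,\|V\|_p\|u\|_Q .
\]
For large $\lambda$ the last term is absorbed, and hence $\|F\|_{Q'}\le C\lambda^\beta\cN$. The second bound in \eqref{res} gives
\[
\|RF\|_q\le C\lambda^{\alpha+2\beta-1/2}\log\lambda\,\cN=C\lambda^{2\alpha-1/6}\log\lambda\,\cN .
\]
Since $\alpha<1/12$, this is \eqref{q2}. Together with \eqref{near} it shows that, for every $K>0$,
\[
\|u\|_q\le C\cN+C\|Vu\|_1\le C\cN+CK\|u\|_2+C\|V{\bf1}_{|V|>K}\|_p\|u\|_q .
\]
Choosing $K$ large we absorb the last term and obtain \eqref{q1}.
\end{proof}

\section{Applications}\label{app}

We can now prove the main result.

\begin{thm}\label{t:obs}
Let $\T^2$ be any flat torus and let $V\in L^p(\T^2)$ be real, with $p>6/5$. Then \eqref{obs} holds for all sets $J$ and $\omega$ of positive measure.
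\end{thm}

\begin{proof}
We may assume that $p\le4/3$ and $J\subset[0,T]$. Put $q=p'$. The argument will use only \eqref{q1}, \eqref{q2}, and $4\le q<\infty$.

We start with a consequence of \eqref{q1}. Take $\rho\in C_c^\infty(\R)$ equal to one on $[0,T]$, and note that $\int\rho(t)e^{-it(H-E)}dt=\widehat\rho(H-E)$. Plancherel's theorem in $t$, Minkowski's inequality, \eqref{q1} and the spectral theorem give
\begin{equation}\label{str}
\Big\|\int_J|e^{-itH}u_0|^2dt\Big\|_2\le\frac1{2\pi}\int\|\widehat\rho(H-E)u_0\|_4^2\,dE\le C_0\|u_0\|_2^2 .
\end{equation}

We apply Proposition \ref{p:abs} with $P_\gamma=H$ and $a={\bf1}_\omega$. Its first hypothesis is Proposition \ref{p:uc}. For the second, fix $D$, let $E_n=\lambda_n^2\to\infty$, and let $u_n$ be unit vectors with $H$-spectrum in $[E_n-D,E_n+D]$. Put $v_n(t)=e^{-it(H-E_n)}u_n$. It is enough to show that, along a subsequence,
\begin{equation}\label{goal}
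\lim_{n\to\infty}\int_J\int_\omega|v_n|^2\,dx\,dt\ge c>0,
\end{equation}
with $c$ independent of $D$ and of the sequence.

We have $\|\partial_t^lv_n(t)\|_2\le D^l$ for all $l$. By \eqref{q1} and \eqref{q2}, uniformly in $t$,
\begin{equation}\label{vn}
\|v_n(t)\|_q\le C_D,\qquad\|(1-\Pi_{E_n})v_n(t)\|_2\to0 .
\end{equation}
In particular $Vv_n(t)$ is bounded in $L^1$, so that
\begin{equation}\label{coef}
|\widehat v_n(t,k)|\le\frac{C_D}{||k|^2-E_n|}.
\end{equation}

\smallskip
\noindent\emph{One-dimensional profiles.}
For $\nu\in\cP$, choose a $\nu$-line whose label $d_n$ is nearest to $\lambda_n$. Let $k_{n,\nu}$ be its point with $\gamma_n:=k_{n,\nu}\cdot\nu/|\nu|^2\in[0,1)$. Then $k_{n,\nu}=\lambda_n\nu^\perp/|\nu|+O_\nu(1)$, and
\begin{equation}\label{line}
|k_{n,\nu}+j\nu|^2-E_n=|\nu|^2(j+\gamma_n)^2+\mu_n,\qquad\mu_n=d_n^2-E_n .
\end{equation}
The labels of the other $\nu$-lines differ from $\lambda_n$ by at least $c_\Lambda/(2|\nu|)$. Hence
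\begin{equation}\label{off}
||k_{n,\nu}+m|^2-E_n|\to\infty\quad\text{for each }m\in\Lambda\setminus\Z\nu .
\end{equation}

Put $w_{n,\nu}=e^{-ik_{n,\nu}\cdot x}v_n$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume for every $\nu$ that each Fourier coefficient of $w_{n,\nu}$ converges in $C^1([0,T])$, that $\gamma_n\to\gamma\in[0,1]$, and that $\mu_n\to\mu\in[-\infty,\infty]$. By \eqref{vn}, \eqref{coef} and \eqref{off}, there is a function $f_\nu$ such that, for each $t$,
\[
w_{n,\nu}(t)\rightharpoonup f_\nu(t,\nu\cdot x)\quad\text{weakly in }L^q(\T^2).
\]

If $\mu$ is infinite, then $f_\nu=0$ by \eqref{coef} and \eqref{line}. Suppose that $\mu$ is finite. Since $V\in L^{q'}$, weak convergence gives
\[
\int_{\T^2}Vw_{n,\nu}(t)\,e^{-ij\nu\cdot x}dx\longrightarrow\int_{\SP^1}V_\nu f_\nu(t)\,e^{-ijs}ds .
\]
We can therefore pass to the limit in the equation for $\widehat v_n(t,k_{n,\nu}+j\nu)$, and we find
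\begin{equation}\label{1deq}
i\partial_tf_\nu=\big(|\nu|^2(-i\partial_s+\gamma)^2+V_\nu+\mu\big)f_\nu .
\end{equation}
The bounds on $\partial_t^lv_n$ show that $f_\nu\in C^1([0,T];L^2)$. As $V_\nu f_\nu(t)\in L^1$, \eqref{1deq} gives $\widehat f_\nu(t,j)=O(j^{-2})$. So $f_\nu(t)$ lies in $H^1$, and then in the domain of the operator in \eqref{1deq}. Thus $f_\nu$ is given by the unitary group of that operator.

In both cases $m_\nu=\|f_\nu(t)\|_2^2$ is independent of $t$. For distinct $\nu$ the points $k_{n,\nu}$ move apart as $n\to\infty$, so Bessel's inequality gives $\sum_\nu m_\nu\le1$.

\smallskip
\noindent\emph{The limit density.}
We claim that for each $t$, weakly in $L^2(\T^2)$,
\begin{equation}\label{dens}
|v_n(t)|^2\rightharpoonup\varrho(t,x):=1-\sum_{\nu\in\cP}m_\nu+\sum_{\nu\in\cP}|f_\nu(t,\nu\cdot x)|^2 .
\end{equation}
The series converges in $L^1$, and the left side is bounded in $L^2$ because $q\ge4$. So it suffices to compare Fourier coefficients. Both sides have mean one. Write a nonzero frequency as $m=j\nu$, with $\nu\in\cP$ and $j\ge1$, and consider
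\begin{equation}\label{sum}
\widehat{|v_n|^2}(t,m)=\sum_k\widehat v_n(t,k+m)\overline{\widehat v_n(t,k)} .
\end{equation}

By \eqref{vn}, the terms in which $k$ or $k+m$ is outside $A_{E_n}$ have absolute sum $o(1)$. By Proposition \ref{p:lines}(1), the remaining $k$ lie on at most $C$ $\nu$-lines. Among them, consider those for which $||k|^2-E_n|$ or $||k+m|^2-E_n|$ exceeds a given $K\ge1$. By the Cauchy--Schwarz inequality, \eqref{coef} and Proposition \ref{p:lines}(2), these terms have absolute sum at most
\[
C_D\Big(\sum_{r\ge0}\max(K,r^2|\nu|^2)^{-2}\Big)^{1/2}\le C_DK^{-3/4}.
\]

For the terms that are left, $|2k\cdot m+|m|^2|\le2K$. So the coordinate $s$ of $k$ is bounded, and $|d|=\lambda_n+O(\lambda_n^{-1})$. For large $n$ it follows that $k=k_{n,\pm\nu}+l\nu$ with $|l|\le L_0(K,m)$.

Hence, for any $L\ge L_0$, the sum \eqref{sum} differs by at most $C_DK^{-3/4}+o(1)$ from its restriction to $k=k_{n,\pm\nu}+l\nu$, $|l|\le L$. We let $n$, then $L$, then $K$ tend to infinity. This shows that \eqref{sum} converges to $\widehat{|f_\nu|^2}(t,j)+\widehat{|f_{-\nu}|^2}(t,-j)$, which proves \eqref{dens}.

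\smallskip
\noindent\emph{The lower bound.}
Put $\bar\varrho=\int_J\varrho\,dt$. By dominated convergence the limit in \eqref{goal} equals $I=\int a\bar\varrho$. By \eqref{str}, $\|\bar\varrho\|_2\le C_0$, and $C_0$ does not depend on $D$. Fix $L$ such that
\[
C_0\Big(\sum_{|m|>L}|\widehat a(m)|^2\Big)^{1/2}\le\frac{|J||\omega|}4,
\]
and put $S=\sum_{|\nu|\le L}m_\nu$. We apply Proposition \ref{p:1d} to \eqref{1deq}, with the weight $a_\nu$, for the finitely many $|\nu|\le L$. This gives
\[
I\ge\sum_{|\nu|\le L}\int_J\int_{\SP^1}a_\nu|f_\nu|^2\,ds\,dt\ge c_LS,
\]
where $c_L>0$ depends only on $L$, $V$, $J$ and $\omega$.

On the other hand, subtract from $\bar\varrho$ the nonnegative terms $\int_J|f_\nu(t,\nu\cdot x)|^2dt$, $|\nu|\le L$. What remains has mean $|J|(1-S)$. Its other Fourier coefficients agree with those of $\bar\varrho$ at the multiples of the $\nu$ with $|\nu|>L$, and vanish elsewhere. By the choice of $L$,
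\[
I\ge|J||\omega|(1-S)-|J||\omega|/4 .
\]
Using the first bound if $S\ge1/2$ and the second otherwise, we obtain \eqref{goal} with $c=\min(c_L/2,|J||\omega|/4)$.
\end{proof}

\begin{rem}
By reflection, Theorems \ref{t:q} and \ref{t:obs} give \eqref{q1} and \eqref{obs} in a rectangle with Dirichlet or Neumann conditions. They apply to singularities $|x|^{-\kappa}$ of either sign with $\kappa<5/3$. For the eigenfunctions of $H$ they say that
\[
\|u\|_{L^{p'}(\T^2)}\le C\|u\|_{L^2(\omega)},\qquad V\in L^p,\quad6/5<p\le4/3,
\]
with $C$ independent of the eigenvalue.
\end{rem}

\section{Counterexamples}\label{ce}

In this section $\T^2=\R^2/2\pi\Z^2$, and we identify $\Lambda=\Z^2$ with $\Z[i]$. We denote by $L\log^AL$ the Orlicz space of the function $t\log^A(e+t)$.

A wave localized near a closed geodesic solves the stationary equation up to an error of size one. We cancel that error by adding a free eigenfunction with small $L^2$ norm and high peaks, and coupling it to the wave through a potential placed on those peaks.

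\begin{thm}\label{t:no}
Let $X$ be the space of real functions in either
\begin{enumerate}
\item $L\log^AL$, for some $A\ge1$, or
\item $L^p$, for some $1<p<\infty$ such that \eqref{CZ} fails with $q=p'$.
\end{enumerate}
Then there is a dense $G_\delta$ set of $V\in X$ for which \eqref{obs} fails for every bounded $J$ and every $\omega$ whose closure misses a closed geodesic.
\end{thm}

\begin{proof}
In both cases trigonometric polynomials are dense in $X$. We first show that for every $\eta>0$ there are a real eigenfunction $\phi$, $-\Delta\phi=M\phi$, $M>0$, and a real trigonometric polynomial $g$ such that
\begin{equation}\label{pair}
\|\phi\|_2\le\eta,\qquad\|g\|_X<\eta,\qquad\int g\phi=1 .
\end{equation}
By density it is enough to find $g\in X$. In case (2) we take a real $\phi$ with $\|\phi\|_2=\eta$ and $\|\phi\|_{p'}$ large, and use duality.

In case (1), fix $l>2A$ distinct primes $p_1,\dots,p_l$ congruent to $1$ modulo $4$, and let $M=(p_1\cdots p_l)^r$. The circle $|k|^2=M$ contains $N=4(r+1)^l$ lattice points. The function $\phi=\eta N^{-1/2}\sum_{|k|^2=M}e^{ik\cdot x}$ is real and has $L^2$ norm $\eta$. It exceeds $\eta N^{1/2}/2$ on the disc $B=\{|x|\le M^{-1/2}\}$. Let $g$ be the multiple of ${\bf1}_B$ with $\int g\phi=1$. Since $\|{\bf1}_B\|_X\le C|B|\log^A(e/|B|)$,
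\[
\|g\|_X\le C\eta^{-1}N^{-1/2}\log^AM=O(r^{A-l/2}).
\]
This gives \eqref{pair} for large $r$.

For $\nu\in\cP$, an open arc $I\subset\SP^1$ with rational endpoints, and a positive integer $K$, let $\omega_0=\{x:\nu\cdot x\notin I\}$. Let $\mathcal F$ be the set of $V\in X$ for which \eqref{obs} holds with $J=[-K,K]$, $\omega=\omega_0$ and $C=K$. It is closed, because $e^{-itH_V}$ is strongly continuous in $V$. There are countably many such sets, and every $\omega$ in the statement lies in some $\omega_0$. By Baire's theorem it suffices to show that $\mathcal F$ has empty interior.

Let $U$ be a real trigonometric polynomial and $\varepsilon>0$. We shall find a real trigonometric polynomial $W$, a number $E\in\R$ and a smooth $u$ with
\begin{equation}\label{qm}
\|W\|_X\le\varepsilon,\quad\|u\|_2\ge1-\varepsilon,\quad\|u\|_{L^2(\omega_0)}\le\varepsilon,\quad\|(H_{U+W}-E)u\|_2\le\varepsilon .
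\end{equation}
Then $\|e^{-itH_{U+W}}u\|_{L^2(\omega_0)}\le(1+|t|)\varepsilon$. So $U+W\notin\mathcal F$ for small $\varepsilon$, as required.

Choose a real trigonometric polynomial $f$ on $\SP^1$ with $\|f\|_2=1$ and $\|f\|_{L^2(\SP^1\setminus I)}\le\varepsilon/4$. Put
\[
P=-|\nu|^2\partial_s^2+U_\nu,\qquad\mu=\langle Pf,f\rangle,\qquad h=(P-\mu)f .
\]
Then $h$ is a real trigonometric polynomial and $\int hf=0$. Next take $\phi$ and $g$ as in \eqref{pair}, with $\eta$ so small that
\begin{equation}\label{eta}
\eta\,(1+\|h\|_\infty+\|U\|_\infty+|\mu|)\le\varepsilon/4 .
\end{equation}
Let $\Sigma$ be the finite set of nonzero frequencies of $g$ and of $g\phi$.

We now choose a nonzero $z\in\Z[i]$ and a positive integer multiple $\kappa$ of $\nu^\perp=i\nu$ such that $|\kappa|=M^{1/2}|z|$ and
\begin{equation}\label{gen}
|j\kappa+zk|\ne|\kappa|,\qquad(zk)\cdot\nu\ne0\qquad\text{for all }k\in\Sigma,\ j\in\{\pm1,\pm2\}.
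\end{equation}
To do so, fix $k_0\in\Z[i]$ with $|k_0|^2=M$. Put $z=k_0\nu w$ and $\kappa=iM|w|\nu$, where $w\in\Z[i]$ and $|w|$ is a positive integer. There are infinitely many rational points on the unit circle, so $z/|z|$ takes infinitely many values. After division by $|z|$, each condition in \eqref{gen} excludes at most two of them.

For a function $b$ on $\T^2$ and $n\ge1$, put $b_n(x)=b(n\bar zx)$. This operation sends the frequency $k$ to $nzk$. It preserves the distribution of $b$, and hence its norms in $X$ and in every $L^r$. With $\lambda=n|\kappa|$ we have $-\Delta\phi_n=\lambda^2\phi_n$. Regarding $f$, $h$ and $U_\nu$ as functions of $\nu\cdot x$, we define
\[
\psi=\sqrt2\cos(n\kappa\cdot x)f,\qquad W=-\sqrt2\cos(n\kappa\cdot x)\,h\,g_n,\qquad E=\lambda^2+\mu .
\]
Then $\|\psi\|_2=1$ and $\|\psi\|_{L^2(\omega_0)}\le\varepsilon/2$. Also $\|W\|_X\le\varepsilon$, and $\|W\|_\infty$ is bounded independently of $n$.

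Since $\kappa\cdot\nu=0$, we have $(-\Delta+U_\nu-E)\psi=\sqrt2\cos(n\kappa\cdot x)h$. This term is cancelled by the part of $W\phi_n$ that comes from the mean of $g\phi$. Explicitly,
\[
(H_{U+W}-E)(\psi+\phi_n)=(U-\mu)\phi_n+Y,
\]
where
\[
Y=(U-U_\nu)\psi-\sqrt2\cos(n\kappa\cdot x)\,h\,(g\phi-1)_n-\cos(2n\kappa\cdot x)\,hf\,g_n-hf\,g_n .
\]
The function $Y$ is a finite sum of terms $c\,e^{i(n\xi+m)\cdot x}$, with $c$, $\xi$, $m$ independent of $n$. Its four summands produce, respectively, pairs $(\xi,m)$ with
\begin{itemize}
\item $\xi=\pm\kappa$ and $m\notin\Z\nu$;
\item $\xi=\pm\kappa+zk$, where $k\in\Sigma$;
\item $\xi=\pm2\kappa+zk$, where $k\in\Sigma\cup\{0\}$;
\item $\xi=zk$, where $k\in\Sigma\cup\{0\}$, and $m\in\Z\nu\setminus\{0\}$ because $\int hf=0$.
\end{itemize}
By \eqref{gen}, in every case either $|\xi|\ne|\kappa|$ or $\xi\cdot m\ne0$. Therefore
\[
|n\xi+m|^2-\lambda^2=n^2(|\xi|^2-|\kappa|^2)+2n\,\xi\cdot m+|m|^2
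\]
has absolute value at least $n$ for large $n$. So there is a trigonometric polynomial $Z$ with $(-\Delta-\lambda^2)Z=Y$ and $\|Z\|_2=O(1/n)$. For $u=\psi+\phi_n-Z$ we get
\[
(H_{U+W}-E)u=(U-\mu)\phi_n-(U+W-\mu)Z .
\]
In view of \eqref{pair} and \eqref{eta}, all of \eqref{qm} holds for large $n$.
\end{proof}

\begin{thm}\label{t:eq}
On the square torus the following are equivalent:
\begin{enumerate}
\item \eqref{CZ} holds for every $q<\infty$;
\item \eqref{obs} holds for all $p>1$, all real $V\in L^p$, and all $J$, $\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{t:no} shows that (2) implies (1). Assume (1), let $1<p\le4/3$, and put $q=p'$, $Q=2q$. By the proof of Theorem \ref{t:obs} it is enough to establish \eqref{q1} and \eqref{q2}.

For $K\ge1$ let $\Pi^K={\bf1}_{[E-K,E+K]}(-\Delta)$. This window contains at most $3K$ distinct eigenvalues, so (1) gives $\|\Pi^K\|_{L^2\to L^{2Q}}\le CK^{1/2}$. Interpolating with $L^2$, we get $\|\Pi^K\|_{L^2\to L^Q}\le CK^{\tau/2}$ for some $\tau<1$. Summing over dyadic values of $||k|^2-E|$,
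\[
\|(1-\Pi^K)(-\Delta-E)^{-1}\|_{L^{Q'}\to L^Q}\le C\sum_{j\ge0}(2^jK)^{\tau-1}\le CK^{\tau-1}.
\]
Hence
\[
\|u-\Pi^Ku\|_Q\le CK^{\tau-1}\big(\cN+\|V\|_p\|u\|_Q\big).
\]
A large fixed $K$ gives $\|u\|_Q\le C\cN$, which implies \eqref{q1}. The choice $K=E^{1/4}$ then gives \eqref{q2}.
\end{proof}

\begin{rem}
By Theorem \ref{t:no}, extending Theorem \ref{t:obs} to any $p\le6/5$ would prove \eqref{CZ} for $q=p'\ge6$. The range of Theorem \ref{t:obs} is thus exactly dual to the range $q<6$ of \cite{XZ}. For a general flat torus we do not know whether observability holds when $1<p\le6/5$.
\end{rem}

\end{document}
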